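\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}[1]{{#1\bullet}}
\newcommand{\col}[1]{{\bullet #1}}
\DeclareMathOperator{\mconv}{mconv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Quantum magic squares: the noise threshold for dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum magic square need not dilate to a quantum permutation matrix, so the Birkhoff--von Neumann Theorem fails for matrix-valued entries. Here we determine by how much it fails. Let $t_n$ be the supremum of all $t$ such that every quantum magic square of size $n$ dilates once it is mixed with the uniform square in the ratio $t:(1-t)$. We prove that $t_n$ converges to $2(\sqrt2-1)\approx 0.828$. Thus, for large $n$, a noise level of $17.2\%$ makes every quantum magic square dilate, whatever the size of its entries, and a noise level of $17.1\%$ does not. We also show that arbitrarily little noise suffices when the entries have small norm, and that $2(\sqrt2-1)$ is the exact constant for doubly substochastic matrices. With commuting dilations, the required noise level tends to $100\%$.
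\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Birkhoff--von Neumann Theorem, a nonnegative matrix whose rows and columns sum to one is an average of permutation matrices. Both notions have non-commutative versions. In a \emph{quantum magic square} the entries are positive semidefinite matrices, and all rows and columns sum to the identity. In a \emph{quantum permutation matrix} the entries are moreover projections. Averages are replaced by compressions, and the question becomes whether a given quantum magic square \emph{dilates} to a quantum permutation matrix.

De las Cuevas, Drescher and Netzer proved that for each size $n\geq3$ some quantum magic square with $2\times2$ entries has no such dilation \cite[Theorem 16]{DDN}. Their proof rests on a computer-verified certificate for a semidefinite program. The associated operator systems, and dilations on infinite-dimensional spaces, were later studied in \cite{ACT,BHTT}. For the relation to quantum Latin squares see \cite{DNV}, and for a variant constrained by a graph see \cite{LaP}.

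In this work we ask how large the gap between the two sets is. For a quantum magic square $A=(a_{ij})$ of size $n$ we consider the noisy square
\[
A_t:=\Bigl(t\,a_{ij}+\frac{1-t}{n}\,1\Bigr)_{i,j},
\]
and we let $t_n$ be the supremum of all $t\in[0,1]$ for which every $A_t$ dilates. The results of \cite{DDN} give
\[
\frac1{n-1}\leq t_n<1 .
\]
The lower bound comes from dilations with commuting entries. Bluhm, Nechita and Schmidt \cite{BNS} studied the corresponding constants systematically, as inclusion constants of the Birkhoff polytope. However, any lower bound obtained from commuting dilations tends to zero (Remark \ref{rem:semi}). To our knowledge it was not known whether $t_n$ stays away from $0$, nor whether it stays away from $1$.

Our main result (Theorem \ref{thm:main}) is that
\[
\lim_{n\to\infty}t_n=2(\sqrt2-1).
\]
The upper bound is an asymptotically optimal form of the counterexample in \cite{DDN}. It holds for arbitrary noise and for dilations of arbitrary dimension (Theorem \ref{thm:bad}). The lower bound is a quantum Birkhoff--von Neumann Theorem up to an absolute constant (Theorem \ref{thm:good}). Its dilations are exact, are finite-dimensional, and have the same size $n$ as the given square. We also prove $0.207<t_n<0.854$ for all $n\geq3$. Here the upper bound uses real $2\times2$ entries and can be checked by hand. We do not determine $t_n$ for any individual $n\geq 3$.

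Some of our tools have predecessors. We describe dilations by Gram matrices with prescribed row and column blocks. Such matrices occur in the necessary condition of \cite[Proposition 18]{DDN}, and they lead to an operator-valued form of the theta function of Lov\'asz \cite{Lov} and of its duality. Writing the Gram matrix as a sum of squares is in the spirit of the universal joint measurements of \cite{Des,DFK}. The problem of completing a matrix of projections to a quantum permutation matrix was studied by Banica and Skalski \cite{BS}, who add rows and columns. We keep the number of rows and columns fixed and enlarge the Hilbert space instead.

Section \ref{sec:prelim} fixes notation and explains how Gram matrices produce dilations. Section \ref{sec:main} proves the main result, with the dilations in Section \ref{ssec:good} and the obstructions in Section \ref{ssec:bad}. Appendix \ref{app} contains a short argument for a weaker lower bound that is valid for all $n$.

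\section{Preliminaries}\label{sec:prelim}

This section introduces the matrices we work with (Section \ref{ssec:magic}), the noise threshold (Section \ref{ssec:noise}), and our basic way of constructing dilations (Section \ref{ssec:gram}).

\subsection{Magic, substochastic and submagic matrices}\label{ssec:magic}

Hilbert spaces are complex, and they are finite-dimensional unless stated otherwise. Projections are orthogonal. We write $1$ for any identity operator, identify scalars with multiples of $1$, and set $[n]:=\{1,\dots,n\}$. A \emph{cell} is a pair of indices $e=(i,j)$, and a \emph{line} is a row or a column.

\begin{definition}
Let $B=(b_{ij})$ be a rectangular matrix of positive operators on a Hilbert space $W$.

(i) $B$ is \emph{substochastic} if all its line sums are $\leq1$. If in addition all entries are projections, it is \emph{submagic}, as in \cite{BS}.

(ii) $B$ is a \emph{quantum magic square} if it is square and all its line sums equal $1$. If in addition all entries are projections, it is a \emph{quantum permutation matrix}.

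Following \cite{DDN}, we write $\mc M^{(n)}$ and $\mc P^{(n)}$ for the sets of quantum magic squares and quantum permutation matrices of size $n$, over all $W$.
\end{definition}

\begin{remark}\label{rem:hat}
(i) Projections whose sum is $\leq1$ are pairwise orthogonal. In particular, the line sums of a submagic matrix are projections.

(ii) The usual completion of a doubly substochastic matrix also works for operators. If $B$ is substochastic of size $k\times l$, with row sums $r_i$ and column sums $c_j$, then
\[
\widehat B:=\begin{pmatrix}B&\diag(1-r_i)\\ \diag(1-c_j)&B^{\mathsf T}\end{pmatrix}\in\mc M^{(k+l)} .
\]
The transposition moves the entries without changing them. If $B$ is submagic, then $\widehat B\in\mc P^{(k+l)}$.
\end{remark}

\subsection{The matrix convex hull and the noise threshold}\label{ssec:noise}

A matrix $(b_{ij})$ on $W$ \emph{dilates} to a matrix $(u_{ij})$ on $H$ if $b_{ij}=V^*u_{ij}V$ for some isometry $V\colon W\to H$ and all $i,j$. The matrix convex hull $\mconv(\mc P^{(n)})$ consists of all squares that dilate to an element of $\mc P^{(n)}$. It is closed under compressions, convex combinations, and permutations of rows and columns.

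\begin{definition}
The \emph{noise threshold} in size $n$ is
\[
t_n:=\sup\bigl\{t\in[0,1]\ \big|\ A_t\in\mconv(\mc P^{(n)})\text{ for all }A\in\mc M^{(n)}\bigr\}.
\]
Throughout we set $\theta:=2(\sqrt2-1)$, so that $1/\theta=(1+\sqrt2)/2$.
\end{definition}

\begin{remark}\label{rem:semi}
(i) By \cite[Theorem 12]{DDN}, a square $(b_{ij})$ dilates to a quantum permutation matrix with commuting entries if and only if it is \emph{semiclassical}. This means that it equals $\sum_\pi P_\pi\otimes q_\pi$ with permutation matrices $P_\pi$ and operators $q_\pi\geq0$ summing to $1$. The same theorem shows that this is the case if $\sum_kb_{k\pi(k)}\geq\frac{n-2}{n-1}$ for all $\pi$. Hence $t_n\geq\frac1{n-1}$.

(ii) Commuting dilations cannot give a bound that is independent of $n$. This follows from a familiar argument on incompatible measurements (cf.\ \cite{BN}). Let $\gamma_1,\dots,\gamma_l$ be anticommuting Hermitian unitaries on $\C^s$, where $l=\lfloor n/2\rfloor$. Let $A$ be block diagonal with the blocks
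\[
\frac12\begin{pmatrix}1+\gamma_k&1-\gamma_k\\1-\gamma_k&1+\gamma_k\end{pmatrix},
\]
and with one further entry $1$ if $n$ is odd. If $A_t$ is semiclassical, subtracting two entries gives $t\gamma_k=\sum_\pi x_k(\pi)q_\pi$ with $x_k(\pi)\in\{0,\pm1\}$. Therefore
\[
tls=\sum_\pi\tr\Bigl(q_\pi\sum_kx_k(\pi)\gamma_k\Bigr)\leq s\sqrt l,
\]
that is, $t\leq\lfloor n/2\rfloor^{-1/2}$.
\end{remark}

\subsection{Dilations from Gram matrices}\label{ssec:gram}

\begin{construction}\label{con:gram}
Let $B=(b_e)$ be a substochastic $n\times n$ matrix on $W$ that vanishes outside a set of cells $\Lambda$. Put
\[
E:=\bigoplus_{e\in\Lambda}W,\qquad T\colon W\to E,\quad \xi\mapsto(b_e^{1/2}\xi)_{e\in\Lambda}.
\]
For $S\subseteq\Lambda$ let $1_S$ be the corresponding coordinate projection on $E$. We denote the $i$-th row and the $j$-th column of $\Lambda$ by $\row i$ and $\col j$. For an operator $X$ on $E$ let
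\[
\mc R(X):=\sum_i1_{\row i}X1_{\row i},\qquad \mc C(X):=\sum_j1_{\col j}X1_{\col j},
\]
and define
\[
P:=\mc R(TT^*),\qquad Q:=\mc C(TT^*),\qquad D:=\bigoplus_{e\in\Lambda}b_e .
\]
Then $\mc R(Q)=\mc C(P)=D$ and $T^*1_ST=\sum_{e\in S}b_e$. If all line sums of $B$ are projections, then $1_{\row i}T$ and $1_{\col j}T$ are partial isometries, so $P$ and $Q$ are projections.
\end{construction}

\begin{lemma}\label{lem:gram}
Let $t\geq0$, and let $G\geq0$ be an operator on $E$ with
\begin{equation}\label{eq:gram}
\mc R(G)=1-tP,\qquad\mc C(G)=1-tQ.
\end{equation}
Define $\Gamma\colon E\to W\oplus E$ by $\Gamma x=(\sqrt t\,T^*x,\,G^{1/2}x)$. Put $p_e:=\Gamma1_e\Gamma^*$ for $e\in\Lambda$, and $p_e:=0$ otherwise. Then $p=(p_e)$ is submagic, and its compression to $W$ is $tB$.
\end{lemma}

\begin{proof}
Since $\Gamma^*\Gamma=tTT^*+G$, we have $\mc R(\Gamma^*\Gamma)=\mc C(\Gamma^*\Gamma)=1$. So $\Gamma$ is isometric on $1_SE$ for every line $S$, and the $p_e$ in one line are pairwise orthogonal projections. The compression of $p_e$ to $W$ is $tT^*1_eT=tb_e$.
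\end{proof}

\section{The noise threshold}\label{sec:main}

This section is devoted to the following theorem. We first construct dilations (Section \ref{ssec:good}) and then show that their constant cannot be improved (Section \ref{ssec:bad}).

\begin{theorem}\label{thm:main}
(i) For all $n\geq5$,
\[
\theta-\frac{4000}{\sqrt n}\ \leq\ t_n\ \leq\ \theta+\frac2{n-4}.
\]
In particular, $t_n\to2(\sqrt2-1)$.

(ii) For all $n\geq3$,
\[
\frac{\sqrt2-1}2\ \leq\ t_n\ \leq\ \frac{2+\sqrt2}4 .
\]
\end{theorem}

We have not tried to optimize the error terms in (i).

\subsection{Dilations of noisy quantum magic squares}\label{ssec:good}

We prove the lower bound in a finer form, which takes into account how far the entries are from being projections.

\begin{theorem}\label{thm:good}
Let $A\in\mc M^{(n)}$ and $\delta\in[0,\frac14]$ be such that $a_{ij}-a_{ij}^2\leq\delta$ for all $i,j$. Put $\lambda:=\frac12(1+\sqrt{1+4\delta})$. If $0\leq t<1/\lambda$ and
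\begin{equation}\label{eq:size}
n\geq\frac{10^5}{(1-t\lambda)^2(1-t)^3},
\end{equation}
then $A_t\in\mconv(\mc P^{(n)})$.
\end{theorem}

The choice $\delta=\frac14$ is always allowed, and it gives $1/\lambda=\theta$.

The proof has three steps. We first dilate $tA$ to a submagic matrix $p$ (Proposition \ref{prop:sos}), which is where the constant arises. We then add small positive operators $q_{ij}$, which compress to the noise, so that $p+q$ is a quantum magic square (Proposition \ref{prop:fill}). Finally we show that such a square $p+q$ dilates without any further loss (Proposition \ref{prop:complete}).

\begin{proposition}\label{prop:sos}
Let $A,\delta,\lambda$ be as in Theorem \ref{thm:good}, with $n$ arbitrary. Let $0\leq t\leq1/\lambda$ and $\eps:=1-t\lambda$. Apply Construction \ref{con:gram} to $A$ with $\Lambda=[n]^2$. Then \eqref{eq:gram} has a solution with $\eps\leq G\leq6$.
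\end{proposition}

\begin{proof}
Let $K:=P+Q-D$, so that $\lambda-K=(\lambda-P)-(Q-D)$. The operators $P$ and $D$ commute with all $1_{\row i}$, and $\mc R(Q-D)=0$. Hence $\mc R$ annihilates the mixed terms in $(\lambda-K)^2$. As $P$ and $Q$ are projections, we get
\[
\mc R\bigl((\lambda-K)^2\bigr)=(\lambda-P)^2+\mc R\bigl((Q-D)^2\bigr)=\lambda^2-(2\lambda-1)P+D-D^2 .
\]
Now set
\[
G_0:=\frac{(\lambda-K)^2+(\delta-D+D^2)}{2\lambda-1}\geq0 .
\]
From $\delta=\lambda^2-\lambda$ we obtain $\mc R(G_0)=\lambda-P$, and by symmetry $\mc C(G_0)=\lambda-Q$. Thus $G:=tG_0+\eps$ solves \eqref{eq:gram}. Since $-1\leq K\leq2$ and $1\leq\lambda\leq\frac54$, we have $G_0\leq6$. Together with $t+\eps\leq1$ this gives $\eps\leq G\leq6$.
\end{proof}

\begin{proposition}\label{prop:fill}
Assume the hypotheses of Theorem \ref{thm:good}. Let $p$ be the submagic matrix on $H=W\oplus E$ given by Proposition \ref{prop:sos} and Lemma \ref{lem:gram}, and let $V\colon W\to H$ be the inclusion. Then there are operators $q_{ij}\geq0$ on $H$ such that
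\begin{enumerate}
\item[(a)] $q_{ii}=0$ for all $i$, and $p+q\in\mc M^{(n)}$;
\item[(b)] $\|q_{ij}\|\leq\frac1{600}$ for all $i,j$;
\item[(c)] the operator $q=(q_{ij})$ on $H^n$ has no singular value in $(\frac12,1)$;
\item[(d)] $V^*q_{ij}V=\frac{1-t}{n-1}$ for all $i\neq j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eps:=1-t\lambda$, $\mu:=1-t$ and $g:=G^{1/2}$. Let $r_i=\Gamma1_{\row i}\Gamma^*$ and $c_j=\Gamma1_{\col j}\Gamma^*$ be the line sums of $p$. By \eqref{eq:size},
\begin{equation}\label{eq:kappa}
\frac1{n-1}\leq\frac{\eps^2\mu^3}{50000},\qquad
\kappa:=\Bigl(\frac{18}{\eps^2(n-1)}\Bigr)^{1/2}\leq\frac{\mu^{3/2}}{50}.
\end{equation}
The operator $q_{ij}$ has to be supported on $\ker r_i\cap\ker c_j$, so we start with idempotents onto these spaces.

\smallskip
\emph{Step 1: The idempotents.} Let $S$ be a line, or the union of a row and a column. Let $G_S^{-1}$ be the inverse of $1_SG1_S$ on $1_SE$, extended by zero. Put
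\[
\sigma_S:=gG_S^{-1}g,\qquad h_S:=\sqrt t\,gG_S^{-1}T,\qquad
L_S:=\begin{pmatrix}1&0\\-h_S&1-\sigma_S\end{pmatrix}.
\]
Then $\sigma_S$ is the projection onto $g1_SE$, and $\sigma_Sh_S=h_S$. Using $\Gamma^*(\xi,\eta)=\sqrt t\,T\xi+g\eta$, we see that $1_S\Gamma^*L_S=0$ and that $L_S$ fixes every vector in $\ker(1_S\Gamma^*)$. So $L_S$ is an idempotent onto $\ker(1_S\Gamma^*)=\bigcap_{e\in S}\ker p_e$. Furthermore $h_S^*h_S=tT^*G_S^{-1}T\leq\eps^{-1}T^*1_ST\leq2/\eps$, and hence
\begin{equation}\label{eq:L}
V^*L_S=V^*,\qquad\|L_S\|^2\leq1+\|h_S\|^2\leq3/\eps .
\end{equation}

If $S$ is a line, \eqref{eq:gram} gives $1_SG1_ST=\mu1_ST$, so that $h_S^*h_S=t/\mu$. In this case $\xi\mapsto\sqrt\mu\,(\xi,-h_S\xi)$ is an isometry whose range is orthogonal to $0\oplus(1-\sigma_S)E$. With $M:=\mu\oplus1$ on $W\oplus E$, it follows that $L_SML_S^*$ is the projection onto the range of $L_S$. That is,
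\begin{equation}\label{eq:line}
L_{\row i}ML_{\row i}^*=1-r_i,\qquad L_{\col j}ML_{\col j}^*=1-c_j .
\end{equation}
In particular, $L_{\row i}$ and $L_{\col j}$ have norm at most $\mu^{-1/2}$.

\smallskip
\emph{Step 2: An estimate on average.} Write $L_{ij}:=L_{\row i\cup\col j}$. Fix $i$, and let $S=\row i$ and $S'=\row i\cup\col j$. From $S\subseteq S'$ we get $\sigma_S\leq\sigma_{S'}$ and $\sigma_Sh_{S'}=h_S$. Thus
\[
(L_{ij}-L_{\row i})(\xi,\eta)=\bigl(0,\,-(\sigma_{S'}-\sigma_S)(h_{S'}\xi+\eta)\bigr),
\]
and therefore
\[
(L_{ij}-L_{\row i})(L_{ij}-L_{\row i})^*\leq\frac3\eps\,\bigl(0\oplus(\sigma_{S'}-\sigma_S)\bigr).
\]
Since $\sigma_{S'}\leq\eps^{-1}g1_{S'}g$ and $(1-\sigma_S)g1_S=0$, we also have
\[
\sigma_{S'}-\sigma_S=(1-\sigma_S)\sigma_{S'}(1-\sigma_S)\leq\eps^{-1}(1-\sigma_S)\,g1_{\col j}g\,(1-\sigma_S).
\]
Summing over $j$ and using $G\leq6$ yields
\begin{equation}\label{eq:average}
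\frac1{n-1}\sum_{j\neq i}(L_{ij}-L_{\row i})(L_{ij}-L_{\row i})^*\leq\kappa^2 .
\end{equation}
The same holds with rows and columns exchanged.

Define $\alpha,\beta,\alpha_0,\beta_0\colon H^n\to\bigoplus_{i\neq j}H$ by
\begin{align*}
(\alpha\zeta)_{ij}&=(n-1)^{-1/2}L_{ij}^*\zeta_i,&(\beta\zeta)_{ij}&=(n-1)^{-1/2}L_{ij}^*\zeta_j,\\
(\alpha_0\zeta)_{ij}&=(n-1)^{-1/2}L_{\row i}^*\zeta_i,&(\beta_0\zeta)_{ij}&=(n-1)^{-1/2}L_{\col j}^*\zeta_j .
\end{align*}
Then $\|\alpha_0\|,\|\beta_0\|\leq\mu^{-1/2}$, and $\|\alpha-\alpha_0\|,\|\beta-\beta_0\|\leq\kappa$ by \eqref{eq:average}. For a block diagonal operator $Z=\bigoplus_{i\neq j}z_{ij}$, the matrix $\alpha^*Z\beta$ has zero diagonal and off-diagonal entries $L_{ij}z_{ij}L_{ij}^*/(n-1)$. Its row sums and column sums are the diagonal blocks of $\alpha^*Z\alpha$ and $\beta^*Z\beta$. If we replace $\alpha,\beta$ by $\alpha_0,\beta_0$, each of these three products changes in norm by at most
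\begin{equation}\label{eq:replace}
(2\kappa\mu^{-1/2}+\kappa^2)\|Z\|\leq\frac\mu{20}\|Z\| .
\end{equation}

\smallskip
\emph{Step 3: Correcting the line sums.} Let $\mathbf M:=\bigoplus_{i\neq j}M$. By \eqref{eq:line} and \eqref{eq:replace}, the matrix $\alpha^*\mathbf M\beta$ has almost the required line sums. To correct them, let $\mc D$ be the real vector space of all tuples $d=(d_1,\dots,d_n,d_1',\dots,d_n')$ of Hermitian operators on $H$ with
\[
r_id_i=c_jd_j'=0,\qquad V^*d_iV=V^*d_j'V=0,\qquad\sum_id_i=\sum_jd_j' .
\]
Let $|d|$ be the largest norm of a component. For $d\in\mc D$ put
\[
\bar d:=\frac1n\sum_id_i,\qquad Z(d):=\bigoplus_{i\neq j}(d_i+d_j'-\bar d),
\]
so that $\|Z(d)\|\leq3|d|$. Let $\Phi(d)$ be the tuple of line sums of $\alpha^*Z(d)\beta$. Since $r_iL_{ij}=c_jL_{ij}=0$ and $V^*L_{ij}=V^*$, this defines a linear map $\Phi\colon\mc D\to\mc D$.

As $L_{\row i}$ fixes $\ker r_i$, the $i$-th diagonal block of $\alpha_0^*Z(d)\alpha_0$ is
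\[
d_i+\frac1{n-1}L_{\row i}(\bar d-d_i')L_{\row i}^* ,
\]
and similarly for columns. So \eqref{eq:kappa} and \eqref{eq:replace} give
\[
|\Phi(d)-d|\leq\Bigl(\frac{3\mu}{20}+\frac2{\mu(n-1)}\Bigr)|d|\leq\frac15|d| .
\]
Thus $\Phi$ has an inverse of norm at most $\frac54$.

Let $d^0$ be the tuple of all $1-r_i$ and $1-c_j$, minus the tuple of line sums of $\alpha^*\mathbf M\beta$. It lies in $\mc D$, because $V^*r_iV=V^*c_jV=t$, $V^*MV=\mu$ and $\sum_ir_i=\sum_jc_j$. By \eqref{eq:line} and \eqref{eq:replace} we have $|d^0|\leq\mu/20$. Hence $Z:=Z(\Phi^{-1}d^0)$ satisfies $\|Z\|\leq\mu/5$. We define
\[
q:=\alpha^*(\mathbf M+Z)\beta,\qquad\text{i.e.}\qquad q_{ij}=\frac{L_{ij}(M+z_{ij})L_{ij}^*}{n-1}\quad(i\neq j).
\]
Since $M\geq\mu$, all $q_{ij}$ are positive. Properties (a) and (d) hold by construction, and (b) follows from \eqref{eq:kappa} and \eqref{eq:L}.

\smallskip
\emph{Step 4: The singular values.} The matrix $q^0:=\frac1{n-1}(L_{\row i}ML_{\col j}^*)_{i,j\in[n]}$ factors through $H$, so its rank is at most $\dim H$. It differs from $\alpha_0^*\mathbf M\beta_0$ only in its diagonal blocks, which have norm at most $\frac1{n-1}$ by \eqref{eq:line}. Hence
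\[
\|q-q^0\|\leq\frac1{n-1}+\frac\mu{20}+(\mu^{-1/2}+\kappa)^2\,\frac\mu5<\frac12 .
\]
So at most $\dim H$ singular values of $q$ exceed $\frac12$.

On the other hand, for $\zeta\in H$ the operator $q$ maps $((1-c_j)\zeta)_j$ to $((1-r_i)\zeta)_i$. Both vectors have squared norm $\langle\zeta,(n-\Gamma\Gamma^*)\zeta\rangle$. This is positive for $\zeta\neq0$, since $\|\Gamma\|^2\leq tn+6<n$. So $q$ is isometric on a subspace of dimension $\dim H$, and at least $\dim H$ of its singular values are $\geq1$. This proves (c).
\end{proof}

The third step applies to any submagic matrix.

\begin{proposition}\label{prop:complete}
Let $p$ be a submagic $n\times n$ matrix on a Hilbert space $H$, and let $q_{ij}\geq0$ satisfy \textup{(a), (b)} and \textup{(c)} of Proposition \ref{prop:fill}. Then $p+q\in\mconv(\mc P^{(n)})$.
\end{proposition}

\begin{proof}
Let $r_i,c_j$ be the line sums of $p$. In this proof $E,T,P,Q,D$ refer to Construction \ref{con:gram} for $q$, with $\Lambda=\{(i,j)\mid i\neq j\}$. The line sums of $q$ are the projections $1-r_i$ and $1-c_j$, so $P$ and $Q$ are projections. We will find $G\geq0$ with
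\begin{equation}\label{eq:goal}
\mc R(G)=1-P,\qquad\mc C(G)=1-Q,\qquad1_{\row i}G1_{\col i}=0\quad\text{for all }i.
\end{equation}
The last condition will allow us to glue the resulting dilation to its transpose.

\smallskip
\emph{Step 1: An approximate solution.} Let $\Pi$ be the projection onto $\ker P\cap\ker Q$. The maps $\zeta\mapsto\sum_i1_{\row i}T\zeta_i$ and $\zeta\mapsto\sum_j1_{\col j}T\zeta_j$ are partial isometries $v,w\colon H^n\to E$ with $vv^*=P$, $ww^*=Q$ and $v^*w=q$. So $P+Q$ has the same nonzero eigenvalues as
\[
\begin{pmatrix}v^*v&q\\q^*&w^*w\end{pmatrix}.
\]
Each of these is $1$, or $1\pm s$ for a singular value $s$ of $q$. By (c) they are all at least $\frac12$, which means that $1-\Pi\leq2(P+Q)$.

The sets $\row i$ and $\col i$ are disjoint, so we can define projections $X_i\leq N_i$ by
\[
N_i:=1_{\row i}+1_{\col i},\qquad X_i:=1_{\row i}(1-P)+1_{\col i}(1-Q).
\]
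If $x$ lies in the range of $1_{\row i}(1-P)$, then (b) gives
\[
\|(1-\Pi)x\|^2\leq2\langle x,Qx\rangle=2\langle x,Dx\rangle\leq\tfrac1{300}\|x\|^2 .
\]
The same bound holds on the range of $1_{\col i}(1-Q)$. Consequently
\begin{equation}\label{eq:angle}
\|(1-\Pi)X_i\|\leq150^{-1/2}\leq\tfrac1{12}.
\end{equation}
Note also that $\Pi N_i=\Pi X_i$, because $\Pi P=\Pi Q=0$.

\smallskip
\emph{Step 2: An exact solution.} For an operator $Y$ on $E$, let $[Y]$ be obtained by erasing all blocks $1_{(i,j)}Y1_{(k,l)}$ with $\{i,j\}\cap\{k,l\}=\emptyset$. This does not change any $N_iYN_i$. Let $\mc Y$ be the real vector space of Hermitian operators $Y=[Y]$ with $N_iYN_i=X_iYX_i$ for all $i$, and put $|Y|:=\max_i\|N_iYN_i\|$. For $Y\in\mc Y$ we have
\[
Y=\sum_iN_iYN_i-\sum_{i<j}N_iN_jYN_iN_j .
\]
The first sum has norm at most $2|Y|$, since $\pm N_iYN_i\leq|Y|N_i$ and $\sum_iN_i=2$. The second is block diagonal and has norm at most $|Y|$. Thus $\|Y\|\leq3|Y|$.

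Since $\Pi N_i=\Pi X_i$, we have $[\Pi Y\Pi]\in\mc Y$ for every Hermitian $Y$. By \eqref{eq:angle}, the linear map $\Psi(Y):=[\Pi Y\Pi]$ on $\mc Y$ satisfies
\[
|\Psi(Y)-Y|=\max_i\|X_i(\Pi Y\Pi-Y)X_i\|\leq\tfrac2{12}\|Y\|\leq\tfrac12|Y| .
\]
So $\Psi$ has an inverse of norm at most $2$.

The operator $Y_0:=1-P-Q+D$ satisfies $Y_0=[Y_0]$ and $N_iY_0N_i=X_i$. Hence $Y_0\in\mc Y$, and $|Y_0-[\Pi]|\leq\frac1{144}$ by \eqref{eq:angle}. Let $Y:=\Psi^{-1}(Y_0-[\Pi])$. Then $\|Y\|\leq\frac1{24}$, so
\[
G:=\Pi(1+Y)\Pi\geq0,\qquad[G]=Y_0 .
\]
Thus $N_iGN_i=X_i$ for all $i$, which is \eqref{eq:goal}.

\smallskip
\emph{Step 3: Gluing.} Apply Lemma \ref{lem:gram} to $G$ with $t=1$. It gives a submagic matrix $\tilde q$ on $H\oplus E$ that compresses to $q$. From $\Pi P=\Pi Q=0$ we get $G^{1/2}1_ST=0$ for every line $S$. So the line sums of $\tilde q$ are $(1-r_i)\oplus\rho_i$ and $(1-c_j)\oplus\chi_j$, where
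\[
\rho_i:=G^{1/2}1_{\row i}G^{1/2},\qquad\chi_j:=G^{1/2}1_{\col j}G^{1/2}.
\]
These are projections, and $\rho_i\chi_i=0$ by \eqref{eq:goal}. By Remark \ref{rem:hat}(i), the operators $f_{ij}:=(p_{ij}\oplus0)+\tilde q_{ij}$ form a submagic matrix with row sums $1_H\oplus\rho_i$ and column sums $1_H\oplus\chi_j$.

Let $H'$ be a second copy of $H$, and let $f'_{ij}$ be the copy of $f_{ij}$ on $H'\oplus E$. We extend all operators by zero to $H\oplus E\oplus H'$ and set
\[
u_{ij}:=f_{ij}+f'_{ji}+\delta_{ij}(1_E-\rho_i-\chi_i),
\]
where $\delta_{ij}$ is the Kronecker symbol. Each of the three summands is a projection. The sum of the $i$-th row is
\[
(1_H+\rho_i)+(1_{H'}+\chi_i)+(1_E-\rho_i-\chi_i)=1,
\]
and in the same way each column sums to $1$. By Remark \ref{rem:hat}(i) the three summands are orthogonal, so $(u_{ij})\in\mc P^{(n)}$. Its compression to $H$ is $p+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
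Take $p$ and $q$ from Proposition \ref{prop:fill}. By Proposition \ref{prop:complete} we have $p+q\in\mconv(\mc P^{(n)})$. Compressing to $W$ and using (d), we obtain
\[
\Bigl(t\,a_{ij}+\frac{1-t}{n-1}\,(1-\delta_{\pi(i),j})\Bigr)_{i,j}\in\mconv(\mc P^{(n)})
\]
for $\pi=\mathrm{id}$. The same follows for every permutation $\pi$, by applying this to $(a_{i\pi(j)})_{i,j}$ and permuting the columns back. The average over all $\pi$ is $A_t$.
\end{proof}

For squares with small entries, the Birkhoff--von Neumann Theorem is therefore asymptotically true.

\begin{corollary}
For every $t\in[0,1)$ there is an $\eta>0$ with the following property. If $n$ is arbitrary and all entries of $A\in\mc M^{(n)}$ have norm at most $\eta$, then $A_t\in\mconv(\mc P^{(n)})$.
\end{corollary}

\begin{proof}
Take $\delta=\eta$ in Theorem \ref{thm:good}. The line sums force $n\geq1/\eta$, and $\lambda\to1$ as $\eta\to0$. So $t<1/\lambda$ and \eqref{eq:size} hold for small $\eta$.
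\end{proof}

\subsection{Optimality of the constant}\label{ssec:bad}

Our obstructions apply to a much weaker notion than dilation. We call a matrix $(b_{ij})$ of positive operators \emph{dominated} if there are a submagic matrix $p$, on a Hilbert space of any dimension, and an isometry $V$ such that $b_{ij}\leq V^*p_{ij}V$ for all $i,j$. If $tA+(1-t)A'$ dilates to a quantum permutation matrix for some quantum magic square $A'$, then $tA$ is dominated.

\begin{theorem}\label{thm:bad}
(i) For every odd $m$ and every $n\geq2m+1$ there is an $A\in\mc M^{(n)}$ such that $tA$ is not dominated for any $t>\theta+(2-\sqrt2)/m$.

(ii) For every $n\geq3$ there is an $A\in\mc M^{(n)}$ with real $2\times2$ entries such that $tA$ is not dominated for any $t>(2+\sqrt2)/4$.
\end{theorem}

Part (ii) already contains \cite[Theorem 16]{DDN}. For part (i) we first derive an inequality that dominated matrices satisfy, and then build a matrix to test it on.

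\begin{lemma}\label{lem:dual}
Let $E=\bigoplus_eE_e$ be indexed by the cells of a rectangle, let $T\colon W\to E$ be linear, and put $B:=(T^*1_eT)_e$. Let $Z\geq0$ be an operator on $E$ such that $1_eZ1_{e'}=0$ whenever $e$ and $e'$ lie in no common line. If $t\geq 0$ and $tB$ is dominated, then
\[
t\,\tr(T^*ZT)\leq\tr Z .
\]
\end{lemma}

\begin{proof}
Suppose that $tT^*1_eT\leq V^*p_eV$ with $p$ submagic on $H$. Let $z:=Z^{1/2}$, and let $F_e$ be the projection onto the range of $z1_e$. For distinct cells $e,e'$ we have $p_ep_{e'}=0$ if they share a line, and $F_eF_{e'}=0$ if they do not. So the maps $X\mapsto F_eXp_e$ are pairwise orthogonal projections on the space of Hilbert--Schmidt operators $H\to E$. Taking $X=zTV^*$ gives
\[
\tr(T^*ZT)=\|X\|_2^2\geq\sum_e\|F_eXp_e\|_2^2\geq t\sum_e\|F_ezTT^*1_e\|_2^2 .
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
\tr(T^*ZT)^2=\Bigl|\sum_e\langle z1_e,\,F_ezTT^*1_e\rangle\Bigr|^2\leq\tr Z\cdot\sum_e\|F_ezTT^*1_e\|_2^2 .
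\]
The claim follows by combining the two inequalities.
\end{proof}

\begin{construction}\label{con:middle}
Let $m=2k+1$, and consider the graph formed by the two middle levels of the $m$-dimensional cube. Its vertices are the subsets of $[m]$ of size $k$ or $k+1$. Its edges are the pairs $\{S,S\cup\{x\}\}$ with $|S|=k$ and $x\notin S$, and we call $x$ the \emph{label} of such an edge. The edges with label $x$ form a matching. This matching covers the $k$-sets that do not contain $x$ and the $(k+1)$-sets that contain $x$. Hence it covers exactly one endpoint of each edge with a different label.

The graph is bipartite and $(k+1)$-regular. By K\H{o}nig's edge colouring theorem, its edges split into $k+1$ perfect matchings, which we call \emph{colours}. Let $\mc K$ be the Hilbert space with an orthonormal basis $(e_S)$ indexed by the vertices. For a label $x$ and a signed colour $y=(c,\pm)$, let $w_{xy}$ be the projection onto
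\[
\operatorname{span}\{e_S\pm e_{S'}\mid\{S,S'\}\text{ is an edge with label }x\text{ and colour }c\}.
\]
There are $m$ values of $x$ and $m+1$ values of $y$. We put
\[
R_x:=\sum_yw_{xy},\qquad C_y:=\sum_xw_{xy}.
\]
Then $R_x$ is the coordinate projection onto the vertices covered by the edges with label $x$, and $C_y$ is a projection of rank $\frac12\dim\mc K$.
\end{construction}

\begin{lemma}\label{lem:middle}
For all $x$ and $y$ we have $R_x+C_y\geq1-\frac1{\sqrt2}$.
\end{lemma}

\begin{proof}
Let $y=(c,\pm)$. The edges of colour $c$ decompose $\mc K$ into planes that are invariant under $R_x$ and $C_y$. On the plane of an edge with label $x$ we have $R_x=1$. On every other plane, $R_x+C_y$ has the form
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac12\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix},
\]
whose eigenvalues are $1\pm\frac1{\sqrt2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
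(i) We use Construction \ref{con:middle}. Let $E:=\C^m\otimes\C^{m+1}\otimes\mc K$, decomposed into cells $(i,j)\in[m]\times[m+1]$ by the standard bases of the first two factors. Let $(\varphi_x)_x$ and $(\psi_y)_y$ be the rank one projections onto the vectors of the Fourier bases of $\C^m$ and $\C^{m+1}$. All their diagonal entries equal $\frac1m$ and $\frac1{m+1}$, respectively. On $E$ we define
\begin{align*}
T&:=\sqrt m\,\sum_{x,y}\varphi_x\otimes\psi_y\otimes w_{xy},\\
Z&:=\sum_{x,y}\varphi_x\otimes\psi_y\otimes\Bigl(R_x+C_y-1+\frac1{\sqrt2}\Bigr).
\end{align*}
The compression of $TT^*$ to a row is $\sum_y\psi_y\otimes C_y$, and its compression to a column is $\frac m{m+1}\sum_x\varphi_x\otimes R_x$. Both are contractions. So $\|1_ST\|\leq1$ for every line $S$, and $B:=(T^*1_eT)_e$ is substochastic.

By Lemma \ref{lem:middle} we have $Z\geq0$. Moreover
\[
Z=\sum_x\varphi_x\otimes1\otimes R_x+\sum_y1\otimes\psi_y\otimes C_y-1+\frac1{\sqrt2},
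\]
so $Z$ has no blocks between cells that share no line. Put
\[
N:=\sum_{x,y}\tr w_{xy}=\sum_x\tr R_x=\sum_y\tr C_y=\frac{m+1}2\dim\mc K .
\]
Using $R_xw_{xy}=C_yw_{xy}=w_{xy}$, we compute
\begin{align*}
\tr(T^*ZT)&=m\Bigl(1+\frac1{\sqrt2}\Bigr)N,\\
\tr Z&=(m+1)N+mN-2m\Bigl(1-\frac1{\sqrt2}\Bigr)N=(1+\sqrt2\,m)N .
\end{align*}
If $tB$ is dominated, Lemma \ref{lem:dual} therefore yields
\[
t\leq\frac{1+\sqrt2\,m}{m(1+1/\sqrt2)}=\theta+\frac{2-\sqrt2}m .
\]
Now let $A$ be the square $\widehat B\in\mc M^{(2m+1)}$, extended to size $n$ by diagonal entries $1$. If $tA$ is dominated, then so is its corner $tB$.

(ii) As in (i), it suffices to treat the smallest size, $n=3$. Let $c:=2-\sqrt2$ and
\begin{align*}
a_{11}&:=c\begin{pmatrix}1&0\\0&0\end{pmatrix},&a_{12}&:=\frac c2\begin{pmatrix}1&1\\1&1\end{pmatrix},\\
a_{21}&:=\frac c2\begin{pmatrix}1&-1\\-1&1\end{pmatrix},&a_{22}&:=c\begin{pmatrix}0&0\\0&1\end{pmatrix}.
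\end{align*}
Each line sum of this array has norm $c(1+1/\sqrt2)=1$, and its four entries sum to $2c>1$. So we obtain a quantum magic square by setting, for $i,j\leq2$,
\[
a_{i3}:=1-a_{i1}-a_{i2},\qquad a_{3j}:=1-a_{1j}-a_{2j},\qquad a_{33}:=2c-1 .
\]
Suppose that $ta_{ij}\leq V^*p_{ij}V$ with $p$ submagic. Let $f$ be the smallest projection above $p_{11}$ and $p_{22}$, and put $x:=V^*fV$. Then $x\geq ta_{11}$ and $x\geq ta_{22}$, so $\tr x\geq2tc$. Since $p_{12},p_{21}\leq1-f$, we also have $1-x\geq ta_{12}$ and $1-x\geq ta_{21}$, so $\tr(1-x)\geq2tc$. Adding the two inequalities gives $t\leq\frac1{2c}=\frac{2+\sqrt2}4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For the lower bound we may assume that $t:=\theta-4000/\sqrt n$ is nonnegative. We apply Theorem \ref{thm:good} with $\delta=\frac14$, so that $\lambda=1/\theta$. Then $1-t\lambda\geq4800/\sqrt n$ and $1-t\geq\frac16$. Since $4800^2\geq6^3\cdot10^5$, condition \eqref{eq:size} holds.

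For the upper bound, apply Theorem \ref{thm:bad}(i) with the largest odd $m$ such that $2m+1\leq n$. It satisfies $m\geq(n-4)/2$.

(ii) The upper bound follows from Theorem \ref{thm:bad}(ii). The lower bound is Proposition \ref{prop:alln} in the appendix.
\end{proof}

For substochastic matrices we obtain an optimal statement with no condition on the size.

\begin{corollary}\label{cor:sub}
For every substochastic matrix $B$, the matrix $2(\sqrt2-1)B$ dilates to a submagic matrix. No larger constant has this property.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:sos} and Lemma \ref{lem:gram} to $\widehat B$, with $\delta=\frac14$ and $t=\theta$, and pass to the upper left corner. Optimality follows from Theorem \ref{thm:bad}(i) by letting $m\to\infty$.
\end{proof}

\appendix

\section{A lower bound for every size}\label{app}

Theorem \ref{thm:good} requires $n$ to be large. At the cost of a factor $4$, Propositions \ref{prop:fill} and \ref{prop:complete} can be replaced by a symmetrization that works in every size.

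\begin{proposition}\label{prop:alln}
For all $n\geq2$ we have
\[
t_n\geq\theta\,\frac{\lfloor n^2/4\rfloor}{(n-1)^2}\geq\frac{\sqrt2-1}2 .
\]
\end{proposition}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and $l=n-k$. For $A\in\mc M^{(n)}$ let $B$ be the upper left $k\times l$ corner of $\theta A$, and put $\Omega(A):=\widehat B$. By Corollary \ref{cor:sub}, $B$ dilates to a submagic matrix $p$. Hence $\Omega(A)$ dilates to $\widehat p\in\mc P^{(n)}$. The group $S_n\times S_n$ acts by permuting rows and columns. Let $\overline\Omega$ be the average of the conjugates of $\Omega$ under this action. Then $\overline\Omega(A)\in\mconv(\mc P^{(n)})$ as well.

The map $\overline\Omega$ is affine with scalar coefficients. By applying vector states to the entries, we see that it is determined by its action on real matrices with line sums $1$. It fixes the uniform square, which is the only invariant point. Its linear part acts on the real matrices with line sums $0$. These form an absolutely irreducible representation of $S_n\times S_n$ of dimension $(n-1)^2$. So the linear part is a scalar $t$, and $\overline\Omega(A)=A_t$.

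The linear part of $\Omega$ is
\[
(x_{ij})\ \mapsto\ \theta\sum_{i\leq k,\ j\leq l}x_{ij}\,(e_i-e_{k+j})(e_j-e_{l+i})^{\mathsf T}.
\]
This is $\theta$ times a sum of $kl$ rank one maps of trace $1$. Averaging over conjugates preserves the trace, so $t=\theta kl/(n-1)^2$. Finally, $kl=\lfloor n^2/4\rfloor\geq(n-1)^2/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT}
{\sc Anoussis, M., Chatzinikolaou, A., and Todorov, I.G.}
Operator systems, contextuality and non-locality (2024). arXiv:2405.11152.

\bibitem{BS}
{\sc Banica, T., and Skalski, A.}
The quantum algebra of partial Hadamard matrices. {\em Linear Algebra Appl. 469} (2015). arXiv:1310.3855.

\bibitem{BN}
{\sc Bluhm, A., and Nechita, I.}
Joint measurability of quantum effects and the matrix diamond. {\em J. Math. Phys. 59} (2018).

\bibitem{BNS}
{\sc Bluhm, A., Nechita, I., and Schmidt, S.}
Polytope compatibility -- from quantum measurements to magic squares. {\em J. Math. Phys. 64} (2023). arXiv:2304.10920.

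\bibitem{BHTT}
{\sc Brannan, M., Harris, S.J., Todorov, I.G., and Turowska, L.}
Quantum no-signalling bicorrelations (2023). arXiv:2302.04268.

\bibitem{DDN}
{\sc De las Cuevas, G., Drescher, T., and Netzer, T.}
Quantum magic squares: dilations and their limitations. {\em J. Math. Phys. 61} (2020). arXiv:1912.07332.

\bibitem{DNV}
{\sc De las Cuevas, G., Netzer, T., and Valentiner-Branth, I.}
Magic squares: Latin, semiclassical, and quantum. {\em J. Math. Phys. 64} (2023).

\bibitem{Des}
{\sc Designolle, S.}
Most incompatible measurements and sum-of-squares optimisation (2025). arXiv:2509.10381.

\bibitem{DFK}
{\sc Designolle, S., Farkas, M., and Kaniewski, J.}
Incompatibility robustness of quantum measurements: a unified framework. {\em New J. Phys. 21} (2019). arXiv:1906.00448.

\bibitem{LaP}
{\sc La Piana, F.}
Graph quantum magic squares and free spectrahedra (2025). arXiv:2512.08797.

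\bibitem{Lov}
{\sc Lov\'asz, L.}
On the Shannon capacity of a graph. {\em IEEE Trans. Inform. Theory 25}, 1--7 (1979).

\end{thebibliography}

\end{document}
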